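# Normality and T-duality of generalized contact structures from one trilinear form

Claude

*Autonomous unpublished manuscript*

**Abstract.** Aldi and Grandini proved that a generalized almost contact structure is normal if and only if it is strongly integrable and the bracket of an isotropic frame is the projection of an exact form. We give a short, self-contained proof. The point is that Courant's trilinear form takes the same values on the cone as on the manifold, so both implications can be read off at once. We also give direct proofs of their theorems on T-duality and mixed pairs, correcting a few printed clauses.

## 1. The theorem and earlier work

### Definitions

Let $M$ be a manifold of dimension $2n+1$ with a real closed 3-form $H$, possibly zero. We may assume that $M$ is connected. The bundle $\mathbb TM=TM\oplus T^*M$ carries the projection $a$ onto $TM$, the inner product $\langle X+\xi,Y+\eta\rangle=\frac12(\xi(Y)+\eta(X))$, and the Dorfman bracket
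$$[X+\xi,Y+\eta]=[X,Y]+\mathcal L_X\eta-\iota_Yd\xi+\iota_X\iota_YH .$$
These extend complex-linearly and satisfy
$$\langle[x,y],z\rangle+\langle y,[x,z]\rangle=a(x)\langle y,z\rangle,\tag{1}$$
$$[x,y]+[y,x]=2\,d\langle x,y\rangle,\tag{2}$$
$$[x,fy]=f[x,y]+(a(x)f)\,y.\tag{3}$$

A *generalized almost contact structure* [AG] is a pair $(E,L)$ in which

- $E\subset\mathbb TM$ is spanned by global isotropic sections $e_1,e_2$ with $\langle e_1,e_2\rangle=\frac12$;
- $L$ is an isotropic subbundle with $E^\perp\otimes\mathbb C=L\oplus\bar L$.

Call an isotropic frame $(e_1,e_2)$ of $E$ *admissible* if $\langle e_1,e_2\rangle$ is constant, and *normalized* if this constant is $\frac12$. Let $P$ be the orthogonal projection onto $E^\perp$. In a normalized frame,
$$Px=x-2\langle e_1,x\rangle e_2-2\langle e_2,x\rangle e_1 .\tag{4}$$

The only isotropic lines in $E$ are $\mathbb Re_1$ and $\mathbb Re_2$. They give two maximal isotropic subbundles
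$$L_s=L\oplus\mathbb Ce_s\qquad(s=1,2).$$
The structure is *integrable* if at least one of them is involutive, and *strongly integrable* if both are.

Write the cone over $M$ as $M\times\mathbb R$, with $t$ the logarithm of the radial coordinate, and pull back $H$ to it. The *lift* of a normalized frame is the maximal isotropic subbundle
$$\widehat L(e_1,e_2)=L\oplus\mathbb C(e_1+i\partial_t)\oplus\mathbb C(e_2+i\,dt).$$
It is the $i$-eigenbundle of the generalized almost complex structure $J$ given by $J|_L=i$, $J\partial_t=e_1$ and $J\,dt=e_2$. These $J$ are the elements of $\mathrm{Sek}_0(M)$ representing $(E,L)$ in [AG]. A normalized frame is *normal* if its lift is involutive, and $(E,L)$ is *normal* if it has a normal frame.

**Theorem 1** ([AG, Theorem 24], including the twisted case). *The following are equivalent.*

1. *$(E,L)$ is normal.*
2. *$(E,L)$ is strongly integrable, and for some admissible frame there is a real function $f$ with $[e_1,e_2]=P\,df$.*
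3. *$(E,L)$ is strongly integrable, and for every admissible frame there is a real function $f$ with $[e_1,e_2]=P\,df$.*

### Earlier proofs

The core of Theorem 1 is the following criterion for a fixed frame:

> $(*)$ A normalized frame is normal if and only if $L_1$ and $L_2$ are involutive and $[e_1,e_2]=0$.

Vaisman [V] noted $(*)$ for the structures of Poon and Wade [PW], in which $e_1$ is a vector field and $e_2$ is a 1-form.

Aldi and Grandini work with the endomorphism $\Phi$ that equals $0,i,-i$ on $E,L,\bar L$. They split the Nijenhuis tensor of $J$ into components and obtain three conditions on $(\Phi,e_1,e_2)$ [AG, Proposition 20]. They translate these conditions into involutivity, once in each direction, and then rescale the frame.

The most direct earlier proof of $(*)$ that I know is that of Gomez and Talvacchia [GT, Theorem 1], applied to $M\times\mathbb R$. They bracket generators of the eigenbundle case by case and treat the two directions separately. One direction uses a preliminary lemma on strong structures, and the other uses the Nijenhuis tensor. Normality was later placed in a general theory of normal pairs [AG2]. Recent work such as [P] takes the right side of $(*)$ as the definition.

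### What is new

The new part is the proof of $(*)$. Courant's classical test for involutivity [C] evaluates a trilinear form on triples of generators. We observe that the terms $i\partial_t$ and $i\,dt$ do not affect this form. The three conditions in $(*)$ then correspond to three kinds of triple: those that omit $e_2$, those that omit $e_1$, and those that contain both.

This removes $\Phi$, the Nijenhuis tensor, the intermediate propositions and the separate converse. The rescaling formula that finishes the proof is stated in [AG], and we derive it in one line. Section 2 is the entire proof of Theorem 1.

Sections 3 and 4 treat the other two principal theorems of [AG], on T-duality and on mixed pairs. Our proof of the T-duality theorem avoids spinors on the cone, and hence [AG, Lemma 37 and Theorem 38]. It also supplies an averaging step that is missing from [AG]. Section 5 lists the differences from the printed statements, with a counterexample for each corrected clause.

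## 2. Proof of Theorem 1

Put $\Theta(x,y,z)=\langle[x,y],z\rangle$. By (1) and (2), $\Theta$ is alternating on any family of sections whose inner products are all constant. This has two consequences.

**(a)** *A maximal isotropic subbundle $D$ is involutive if and only if $\Theta$ vanishes on all triples of distinct members of a local frame.* Since $D=D^\perp$, involutivity means that $\Theta$ vanishes on sections of $D$. There $\Theta$ is alternating and function-linear in the last argument, hence in all three.

**(b)** *For an admissible frame, $[e_1,e_2]$ is a section of $E^\perp$*, because $\Theta(e_1,e_2,e_s)=0$.

**Step 1: proof of $(*)$.** Take a local frame $l_1,\dots,l_{2n}$ of $L$, and consider the list
$$l_1,\ \dots,\ l_{2n},\ e_1,\ e_2 .$$
The sections $\partial_t$ and $dt$ are orthogonal to $\mathbb TM$. Their brackets among themselves, and with sections pulled back from $M$, vanish in either order. So adding $i\partial_t$ to $e_1$ and $i\,dt$ to $e_2$ changes no value of $\Theta$ on the list.

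By (a), the lift is therefore involutive if and only if $\Theta$ vanishes on all triples of distinct members of the list.

- Vanishing on the triples that omit $e_2$ says that $L_1$ is involutive.
- Vanishing on the triples that omit $e_1$ says that $L_2$ is involutive.
- Vanishing on the triples that contain both says that $[e_1,e_2]\perp L$.

The section $[e_1,e_2]$ is real, so if it is orthogonal to $L$ it is also orthogonal to $\bar L$. It is orthogonal to $E$ by (b). Thus the third condition is equivalent to $[e_1,e_2]=0$, which proves $(*)$.

**Step 2: change of frame.** Fix a normalized frame $(e_1,e_2)$. Up to order, the admissible frames are the pairs $(\lambda e_1,\mu e_2)$ with $\lambda\mu$ a nonzero constant. By (2), changing the order only changes the sign of the bracket. By (2) and (3), modulo $E$,
$$[\lambda e_1,\mu e_2]\equiv\mu[\lambda e_1,e_2]=\mu\big(d\lambda-[e_2,\lambda e_1]\big)\equiv\mu\,d\lambda+\lambda\mu[e_1,e_2].$$
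Applying $P$ and using (b) gives
$$[\lambda e_1,\mu e_2]=\lambda\mu\,\big([e_1,e_2]+P\,d\log|\lambda|\big).\tag{5}$$
So the bracket has the form $P\,df$ for one admissible frame if and only if it does for all of them. Conditions 2 and 3 are therefore equivalent.

By $(*)$, condition 1 gives condition 2 with $f=0$. Conversely, assume condition 3 and write $[e_1,e_2]=P\,df$. By (5), the normalized frame $(e^{-f}e_1,e^fe_2)$ has zero bracket, so it is normal by $(*)$. ∎

## 3. T-duality

### 3.1 Mixed pairs and their types

Sections of $\mathbb TM\otimes\mathbb C$ act on complex forms by $(X+\xi)\cdot\rho=\iota_X\rho+\xi\wedge\rho$. A nowhere vanishing form has isotropic annihilator. It is a *pure spinor* if this annihilator is maximal isotropic. Its *type* at a point is the lowest degree of a nonzero component. Put $d_H=d+H\wedge$. We use the following standard facts [G].

**(S1)** At each point the forms are an irreducible Clifford module, with $v\cdot v\cdot\rho=\langle v,v\rangle\rho$. The section $[x,y]$ acts as the graded commutator $[[d_H,x\cdot\,],y\cdot\,]$.

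**(S2)** A pure spinor $\rho$ is even or odd, and $\operatorname{type}\rho=\operatorname{codim}a(\operatorname{Ann}\rho)$. The Mukai pairing of two pure spinors is nonzero exactly where their annihilators meet trivially.

A *mixed pair* is a pair of pure spinors $(\rho_1,\rho_2)$ such that
$$\operatorname{Ann}\rho_1\cap\overline{\operatorname{Ann}\rho_2}=0,\qquad \rho_1=e_1\cdot\rho_2,\qquad\rho_2=e_2\cdot\rho_1\tag{6}$$
for some real isotropic sections $e_1,e_2$. By (S2), the first condition says that the Mukai pairing of $\rho_1$ and $\bar\rho_2$ is nowhere zero.

A mixed pair determines a generalized almost contact structure as follows. From (6) we get $e_s\cdot\rho_s=0$, and then
$$2\langle e_1,e_2\rangle\rho_1=(e_1e_2+e_2e_1)\cdot\rho_1=\rho_1 .$$
So $(e_1,e_2)$ is a normalized frame of its span $E$. Put $L=\operatorname{Ann}\rho_1\cap\operatorname{Ann}\rho_2$. For $v\in\operatorname{Ann}\rho_1$ we have $v\cdot\rho_2=2\langle v,e_2\rangle\rho_1$, and symmetrically. Hence $\operatorname{Ann}\rho_s=L\oplus\mathbb Ce_s=L_s$. Also $L\cap\bar L=0$ by (6).

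The sections $e_s$ are unique. Indeed, two choices differ by a real section of $L$, which must be zero.

The *geometric type* of $(E,L)$ is the pair of functions $p_E=\dim a(E)$ and $t_L=\operatorname{codim}a(L)$. Since $a(L_s)=a(L)+\mathbb C\,a(e_s)$, each $\rho_s$ has type $t_L$ or $t_L-1$. By (6) the two types have opposite parity, so each value occurs once:
$$\operatorname{type}\rho_1+\operatorname{type}\rho_2=2t_L-1.\tag{7}$$
This is [AG, Proposition 40], with a condensed form of its proof.

### 3.2 The duality maps

Let $\pi:M\to B$ and $\tilde\pi:\tilde M\to B$ be principal $T^k$-bundles with invariant closed 3-forms $H$ and $\tilde H$. Let $N=M\times_B\tilde M$. We omit pullbacks to $N$ from the notation.

The bundles are *T-dual* if there is a real $T^{2k}$-invariant 2-form $F$ on $N$ that satisfies $dF=H-\tilde H$ and pairs the two vertical tangent spaces nondegenerately. For invariant forms and invariant sections, set
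$$\tau\rho=\int_{T^k}e^F\wedge\rho,\qquad \varphi(X+\xi)=\text{the pushforward to }\tilde M\text{ of }\hat X+\xi-\iota_{\hat X}F .$$
The integral is over the fibres of $N\to\tilde M$, with fibre differentials written on the right. The vector field $\hat X$ is the unique lift of $X$ for which $\xi-\iota_{\hat X}F$ vanishes on those fibres. Both $\tau$ and $\varphi$ are maps of vector bundles over $B$, and $\varphi$ is real.

The next lemma is due to Bouwknegt, Evslin and Mathai [BEM] and to Cavalcanti and Gualtieri [CG], and is quoted in [AG]. For completeness we include a proof, essentially that of [CG].

**Lemma 2.** *The maps $\tau$ and $\varphi$ are isomorphisms, $\tau(v\cdot\rho)=\varphi(v)\cdot\tau\rho$, and $\varphi$ preserves inner products and brackets of invariant sections.*

*Proof.* On $N$ we have
$$(\hat X+\xi-\iota_{\hat X}F)\cdot(e^F\wedge\rho)=e^F\wedge\big((X+\xi)\cdot\rho\big),\qquad d_{\tilde H}(e^F\wedge\rho)=e^F\wedge d_H\rho .$$
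Integrating over the fibres gives $\tau(v\cdot\rho)=\varphi(v)\cdot\tau\rho$ and $\tau d_H=d_{\tilde H}\tau$.

At each point of $B$, the kernel of $\tau$ is therefore a Clifford submodule. It is proper, since a $k$-form restricting to a volume form on the fibre has an image with nonzero component in degree $0$. By irreducibility and equality of ranks, $\tau$ is invertible.

Conjugation by $\tau$ thus carries $v$ to $\varphi(v)$ and $d_H$ to $d_{\tilde H}$. By (S1), $\varphi$ preserves inner products and brackets. In particular it is injective, hence an isomorphism. ∎

### 3.3 The T-duality theorem

A *triple* $(\Phi,e_1,e_2)$ consists of a normalized frame and a real skew endomorphism $\Phi$ with $\Phi|_E=0$ and $\Phi^2=-P$. Giving $\Phi$ is the same as giving its $i$-eigenbundle $L$. The triple is *normal* if its frame is.

**Theorem 3** ([AG, Theorem 42], with its last clause corrected). *Let $(E,L)$ be an invariant generalized almost contact structure on $M$.*

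1. *$(\varphi E,\varphi L)$ is an invariant generalized almost contact structure on $\tilde M$.*
2. *If $(\Phi,e_1,e_2)$ is an invariant triple, so is $(\varphi\Phi\varphi^{-1},\varphi e_1,\varphi e_2)$.*
3. *The map $\varphi$ preserves twisted integrability, strong integrability and normality, for structures and for invariant triples.*
4. *If $(\rho_1,\rho_2)$ is an invariant mixed pair for $(E,L)$, then $(\tau\rho_1,\tau\rho_2)$ is an invariant mixed pair for $(\varphi E,\varphi L)$.*
5. *Suppose also that $\rho_s=e^{i\omega_s}\wedge\Omega_s$, with $\omega_s$ a complex 2-form and $\Omega_s$ homogeneous. At a given point, let $j_s$ be the least $j\ge0$ with $\int_{T^k}(F+i\omega_s)^j\wedge\Omega_s\ne0$. Then*
$$t_{\varphi L}-t_L=j_1+j_2-k .$$
*For $k=1$, let $V$ generate the circle action. The difference is $1$, $0$ or $-1$ according as both, one or neither of the $\Omega_s$ is basic at the point, meaning $\iota_V\Omega_s=0$.*
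6. *Let $k=1$ and, at a given point, let $E_0=\ker(\pi_*a|_E)$. If $E_0$ is a line spanned by $cV+\xi$, and exactly one of $c$ and $\xi(V)$ is zero, then $|p_{\varphi E}-p_E|=1$. Otherwise $p_{\varphi E}=p_E$. In particular, equality holds when $\pi_*a(E)=0$.*

*Proof.* **Parts 1 and 2.** The torus is connected, so it preserves each bundle of isotropic half-lines $\mathbb R_{>0}e_s$. Averaging $e_1$ and $e_2$ and then normalizing gives an invariant normalized frame. All the defining conditions are now preserved because $\varphi$ is a real isometry.

**Part 3.** Apply test (a) to invariant local frames. By Lemma 2, $L_s$ is involutive if and only if $\varphi L_s$ is. This settles integrability and strong integrability. By $(*)$, it also follows that $\varphi$ carries invariant normal frames to normal frames.

It remains to show that an invariant normal structure has an invariant normal frame. Take an invariant normalized frame. Theorem 1 gives $[e_1,e_2]=P\,df$. Since $[e_1,e_2]$ and $P$ are invariant, we may replace $f$ by its average over the torus. Then $(e^{-f}e_1,e^fe_2)$ is invariant, and it is normal by (5) and $(*)$.

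**Part 4.** The sections $e_s$ in (6) are unique, hence invariant. By Lemma 2, $\operatorname{Ann}\tau\rho_s=\varphi(\operatorname{Ann}\rho_s)$. So the forms $\tau\rho_s$ are pure and satisfy (6) with the sections $\varphi e_s$.

**Part 5.** We count degrees, as in [CG]. In
$$\tau\rho_s=\sum_j\frac1{j!}\int_{T^k}(F+i\omega_s)^j\wedge\Omega_s ,$$
the $j$-th term has degree $\deg\Omega_s+2j-k$. Hence $\operatorname{type}\tau\rho_s=\operatorname{type}\rho_s+2j_s-k$. Add these two equations and use (7) on $M$ and on $\tilde M$.

Now let $k=1$, and let $\tilde V$ generate the action on $\tilde M$. Each integrand is a multiple of a homogeneous component of $e^F\wedge\rho_s$, so it is invariant. Its integral therefore vanishes exactly where its contraction with $V$ does. Thus $j_s=0$ if $\iota_V\Omega_s\ne0$. Otherwise
$$\iota_{\tilde V}\iota_V\big((F+i\omega_s)\wedge\Omega_s\big)=F(V,\tilde V)\,\Omega_s\ne0,$$
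so $j_s=1$.

**Part 6.** Since $\tilde\pi_*a\varphi=\pi_*a$, rank–nullity gives
$$p_{\varphi E}-p_E=\dim a(\varphi E_0)-\dim a(E_0).$$
If $E_0=0$, both terms are $0$. If $E_0=E$, both are $1$, because the vertical spaces are lines and a nondegenerate plane cannot lie in a cotangent space. Finally, suppose $E_0=\mathbb R(cV+\xi)$. The lift in the definition of $\varphi$ is $cV+\tilde c\tilde V$, where $\tilde c\,F(\tilde V,V)=\xi(V)$. So $a(E_0)=0$ exactly when $c=0$, and $a(\varphi E_0)=0$ exactly when $\xi(V)=0$. ∎

## 4. The spinor on the cone

We use one more standard fact [G].

**(S3)** The annihilator of a pure spinor $\rho$ is involutive if and only if $d_H\rho=v\cdot\rho$ for some complex section $v$.

**Theorem 4** ([AG, Theorem 38], with parts 1 and 2 corrected). *Let $\rho_1,\rho_2$ be forms on $M$, and put $\rho=\rho_1+i\,dt\wedge\rho_2$.*

1. *$(\rho_1,\rho_2)$ is a mixed pair if and only if $\rho$ is a pure spinor whose annihilator is a lift. In that case $\operatorname{Ann}\rho=\widehat L(e_2,e_1)$.*
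2. *For a mixed pair, $L_s$ is involutive if and only if $d_H\rho_s=v\cdot\rho_s$ for some section $v$ of $\mathbb TM\otimes\mathbb C$. For $s=1$ this equation reads $\partial_t\cdot dt\cdot d_H\rho=v\cdot\rho_1$.*
3. *For a mixed pair, $\operatorname{Ann}\rho$ is involutive if and only if a single section $w$ of $\mathbb TM\otimes\mathbb C$ satisfies $d_H\rho_s=w\cdot\rho_s$ for both $s$.*

*Proof.* For $v\in\mathbb TM\otimes\mathbb C$ and scalars $\alpha,\beta$, we have
$$(v+\alpha\partial_t+\beta\,dt)\cdot\rho=(v\cdot\rho_1+i\alpha\rho_2)+dt\wedge(\beta\rho_1-i\,v\cdot\rho_2),\tag{8}$$
$$d_H\rho=d_H\rho_1-i\,dt\wedge d_H\rho_2.\tag{9}$$
By (8), the lift $\widehat L(e_2,e_1)$ annihilates $\rho$ if and only if
$$L_1\cdot\rho_1=0,\qquad L_2\cdot\rho_2=0,\qquad e_2\cdot\rho_1=\rho_2,\qquad e_1\cdot\rho_2=\rho_1 .$$
A mixed pair satisfies these equations, by §3.1. Conversely, suppose they hold and $\rho$ vanishes nowhere. Then neither $\rho_s$ vanishes, so $\rho_s$ is pure with annihilator $L_s$. Since $L_1\cap\bar L_2=0$, the pair is mixed. This proves part 1.

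Part 2 follows from (S3) and (9).

For part 3, apply (S3) on the cone. Modulo the lift, every section is congruent to one with values in $\mathbb TM\otimes\mathbb C$. Since $\rho$ does not depend on $t$, we may replace that section by its value $w$ at $t=0$. By (8) and (9), the equation $d_H\rho=w\cdot\rho$ is exactly the stated pair of equations. ∎

## 5. Comparison with the printed statements

**Conventions.** As in [AG, Proposition 4], triviality of $E$ means that it has a global isotropic frame. Nondegeneracy of a pair of spinors refers to the usual Mukai pairing. Our sign of $H$ in the bracket is the one derived from $d+H\wedge$, and is opposite to the sign printed in [AG, §2]. Theorem 1 holds for every closed $H$, so it covers both signs.

Four printed clauses are false if read literally. In the examples below $H=0$. The *flat structure* on $\mathbb R^3$ or $T^3$ is
$$E=\operatorname{span}(\partial_z,dz),\qquad L=\operatorname{span}(\partial_x-i\,dy,\ \partial_y+i\,dx).$$
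It is normal because its generators have constant coefficients.

**Theorem 24(iii).** The introduction of [AG] states the criterion with the projection $P\,df$, as we do. The displayed theorem writes out the right side of (4) with $x=df$, but allows $c=\langle e_1,e_2\rangle\ne\frac12$. For such a frame, pairing the displayed equation with $e_s$ and using (b) gives $(1-2c)\langle e_s,df\rangle=0$. The equation then says $[e_1,e_2]=df=P\,df$.

So the literal clause (ii) is still equivalent to normality, by Theorem 1. The literal clause (iii) must be restricted to normalized frames. In the flat structure on $\mathbb R^3$, the admissible frame $(2e^{xz}\partial_z,\ e^{-xz}dz)$ has bracket $2z\,dx$, which is not exact.

**Theorem 38(i).** The printed version asks only that $\rho$ define a generalized almost complex structure, not necessarily a lift. On $M=\mathbb R$, take $\rho_1=1$ and $\rho_2=(1+i)\,dz$. Then $\rho=\exp\big((i-1)\,dt\wedge dz\big)$ defines a generalized complex structure, but no real section sends $\rho_1$ to $\rho_2$.

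**Theorem 38(ii).** The printed right side is $v\cdot\rho$ instead of $v\cdot\rho_1$. By (8), this forces $v\in L_2$, so that $d\rho_1$ is a multiple of $\rho_2$. That fails for the integrable pair $\rho_1=e^xe^{i\,dx\wedge dy}$, $\rho_2=dz\wedge\rho_1$ on $\mathbb R^3$.

**Theorem 42(v), last display.** It asserts that $|p_{\varphi E}-p_E|=1$ whenever $\pi_*a(E)\ne0$. Dualize the flat structure on $T^3$ along the $x$-circle, with $F=dx\wedge d\tilde x$. Then $\varphi$ fixes $\partial_z$ and $dz$, so $p_{\varphi E}=p_E=1$, although $\pi_*a(E)\neq0$. Part 6 of Theorem 3 gives the exact rule.

The restriction to $k=1$ in that rule is needed even when $\pi_*a(E)=0$. Take $E=\operatorname{span}(\partial_z,\ dz+\partial_x)$ on $T^3$, with any constant $L$. Dualizing all three circles with $F=dx\wedge d\tilde x+dy\wedge d\tilde y+dz\wedge d\tilde z$ lowers $p_E$ from $2$ to $1$.
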